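# Limit laws for the LSS of large dimensional sample covariance matrices with infinite fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of linear spectral statistics (LSSs) of a large sample covariance matrix whose entries have a finite variance but need not have a fourth moment. The population covariance matrix may be non-diagonal. We treat every entry as a spike, and split the LSS into a sum of explicit independent one-spike contributions and a remainder. For bounded test functions this gives a central limit theorem for every entry law with finite variance and infinite fourth moment. For power tails of index $\alpha\in(2,4)$ and test functions growing like $x^\gamma$, the limit is Gaussian if $\gamma\le\alpha/4$ and stable if $\gamma>\alpha/4$. If $s^3P(|x_{11}|>s)\to0$, the remainder obeys a Bai–Silverstein theorem that does not depend on the entry law. As an application, we obtain a likelihood ratio test that needs no kurtosis correction, and a non-Gaussian limit for the usual test at $\alpha=4$.

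## 1. Introduction

Let $X=(x_{ij})$ be a $p\times n$ matrix of i.i.d. real variables with mean zero and variance one. For a deterministic covariance matrix $\Sigma$, put
$$B=n^{-1}\Sigma^{1/2}XX^\top\Sigma^{1/2}.$$
The linear spectral statistic (LSS) with test function $f$ is $\operatorname{tr}f(B)$. Many classical multivariate test statistics have this form. When $p$ and $n$ are comparable, Bai and Silverstein (2004) proved that an LSS has Gaussian fluctuations of order one. Their assumption of a Gaussian fourth moment was relaxed to a finite one by Pan and Zhou (2008), Zheng, Bai and Yao (2015) and Najim and Yao (2016). Liu, Hu, Bai and Song (2023) allowed finitely many diverging population eigenvalues. Further Gaussian limit theorems appear in Wang, Pan and Jiang (2026), Yin and Zhou (2026) and Ren et al. (2026).

The Marchenko–Pastur law needs only two moments, whereas the fourth moment enters both the mean and the variance in the Bai–Silverstein theorem. Two common situations fall in between.

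- **Asset returns.** Estimated tail indices typically lie between two and five (Cont, 2001), so the fourth moment may be infinite.
- **Sparse observations.** If an entry is nonzero with probability $\rho\to0$, its standardized fourth moment is at least $1/\rho$.

To our knowledge, the fluctuations without a fourth moment were known only in special cases. Benaych-Georges, Guionnet and Male (2014) treated Wigner matrices with infinite variance. Benaych-Georges and Maltsev (2016) proved a central limit theorem (CLT) for the resolvent trace of Wigner matrices with power tails of index $\alpha\in(2,4)$, centered at its expectation. Malysheva (2023) treated the corresponding sample covariance matrices with $\Sigma=I$. Lodhia and Maltsev (2023) computed the covariance kernel in the Wigner case and interpreted it heuristically through the large eigenvalues. These three papers on $\alpha\in(2,4)$ are the closest to ours.

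It is also known that the largest eigenvalues come from the largest entries (Soshnikov, 2004; Auffinger, Ben Arous and Péché, 2009; Heiny and Mikosch, 2017). For sample *correlation* matrices, the Gaussian limit persists for tail indices above three (Heiny and Parolya, 2024; Li, Pan, Xie and Zhou, 2024).

Our starting point is the decomposition of Liu et al. (2023). They split an LSS into a spike part and a bulk part. A Schur complement shows that each spike also shifts the bulk part by a deterministic contour integral, and the two parts are asymptotically independent. We apply this idea to spikes created by the data, regarding $x_{ij}$ as a spike of strength $x_{ij}^2/n$. These spikes are random, their number diverges, and they have all sizes. We therefore do not separate them from the bulk by a threshold, but subtract the one-spike contribution of every entry.

The paper makes four contributions.

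1. We bound the mean and variance of the remainder under two moments only.
2. We prove a CLT for bounded test functions with no regularity assumption on the tails.
3. For power tails we find the limit for test functions of any polynomial growth, with a transition from Gaussian to stable laws.
4. If $s^3P(|x_{11}|>s)\to0$, we identify the limit law of the remainder and prove its asymptotic independence from sums over the entries. This covers the boundary case $\alpha=4$.

We also use several standard devices: Krein's spectral shift function, the Helffer–Sjöstrand extension, the inequality of Efron and Stein (1981), the stability argument of Bai and Silverstein (1998), and the interpolation of entry laws used by Knowles and Yin (2017).

Section 2 gives the assumptions, Section 3 the main results and Section 4 an application. All proofs are in Section 5.

## 2. Notation and assumptions

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_2$ for the operator, Frobenius and $L^2(P)$ norms. The variable $x$ inside an expectation is a generic entry. We put $\theta_{ij}=x_{ij}/\sqrt n$, $c_n=p/n$ and $u_i=\Sigma^{1/2}e_i$. "Asymptotically $N(0,v_n)$" means that the Lévy–Prokhorov distance to this law tends to zero.

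**Assumption 1.** The $x_{ij}$ are i.i.d. and real, with $Ex=0$ and $Ex^2=1$. Their law may depend on $n$ unless it is said to be fixed.

**Assumption 2.** For a constant $K_0$, the ratio $c_n$ and the eigenvalues of $\Sigma$ lie in $[K_0^{-1},K_0]$.

**Assumption 3.** For a real $\gamma$ and a sufficiently large absolute integer $k_0$, the real function $f\in C^{k_0}[0,\infty)$ satisfies
$$\|f\|_{(\gamma)}:=\max_{1\le k\le k_0}\ \sup_{x\ge0}\,(1+x)^{k-\gamma}|f^{(k)}(x)|<\infty .$$

The fourth moment is replaced by
$$V_n=E\min(x^4,n^2),\qquad W_n=E\min(x^4,nx^2).$$

**Remark 2.1.** We always have $V_n\le W_n$ and $3/4\le W_n\le n$. For a fixed law, $W_n=o(n)$, and $V_n\to\infty$ exactly when $Ex^4=\infty$. Also for a fixed law, integration by parts shows that $W_n=o(\sqrt n)$ exactly when $s^3P(|x|>s)\to0$.

For $z\in\mathbb C^+$, let $\underline m(z)$ be the solution in $\mathbb C^+$ of
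$$z=-\underline m^{-1}+n^{-1}\operatorname{tr}\Sigma(I+\underline m\Sigma)^{-1}.\tag{2.1}$$
It is the Stieltjes transform of a probability measure on $[0,C]$, with $C=C(K_0)$. This measure equals $(1-c_n)\delta_0+c_nF_n$, where $F_n$ is the deformed Marchenko–Pastur law (Silverstein, 1995). Define
$$q_i(z)=u_i^\top(\Sigma+\underline m^{-1}I)^{-1}u_i,\qquad \xi_{i,t}(x)=\frac1\pi\arg\big(1+tq_i(x+\mathrm i0)\big),$$
$$h_i(t)=\int_0^\infty f'(x)\,\xi_{i,t}(x)\,dx,\qquad t\ge0 .\tag{2.2}$$
The number $h_i(t)$ is the deterministic effect on the LSS of one entry of size $\sqrt{nt}$ in row $i$. Our decomposition is
$$\operatorname{tr}f(B)=S_n(f)+R_n(f),\qquad S_n(f)=\sum_{i,j}h_i(\theta_{ij}^2).$$
A superscript $\pm$ indicates that $X$ is replaced by a matrix of independent symmetric signs. Then $S_n^\pm(f)=n\sum_ih_i(1/n)$ is deterministic.

**Remark 2.2.** If $f$ is analytic near the support of $\xi_{i,t}$, then $h_i(t)=\frac1{2\pi\mathrm i}\oint f\,d\log(1+tq_i)$. This is the counterpart of the term $\frac M{2\pi\mathrm i}\oint f\,d\log\underline m$ in Liu et al. (2023). For $\Sigma=I$, the functions $f(x)=x$ and $f(x)=x^2$ give $h_i(t)=t$ and $h_i(t)=t^2+2(1+c_n)t$.

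## 3. Main results

**Theorem 3.1.** *Under Assumptions 1–3 with $\gamma<1$,*
$$\operatorname{Var}R_n(f)\le C\|f\|_{(\gamma)}^2\Big(1+\frac{W_n^2}n\Big),\tag{3.1}$$
$$|ER_n(f)-ER_n^\pm(f)|\le C\|f\|_{(\gamma)}\Big(\frac{W_n}{\sqrt n}+\frac{W_n^2}n\Big),\tag{3.2}$$
*where $C$ depends only on $K_0$ and $\gamma$. If $\gamma<1/2$, then $W_n^2$ in (3.1) can be replaced by $V_nW_n$.*

**Theorem 3.2.** *Under Assumptions 1–3 with $\gamma<1$, suppose that $W_n=o(\sqrt n)$. Let $U_n=\sum_{i,j}\psi_{ni}(x_{ij})$, where the real functions $\psi_{ni}$ satisfy*
$$\sup_n\ n\sum_iE\min(\psi_{ni}(x)^2,1)<\infty .$$
*Then, for every real $\tau$,*
$$Ee^{\mathrm i\tau R_n(f)+\mathrm iU_n}-Ee^{\mathrm i\tau R_n^\pm(f)}\,Ee^{\mathrm iU_n}\longrightarrow0 .$$

**Remark 3.1.** The matrix $B^\pm$ is covered by the classical theory. By Theorems 2 and 3 of Najim and Yao (2016), for smooth compactly supported $f$, the variable $\operatorname{tr}f(B^\pm)-p\int f\,dF_n$ has a bounded mean and is asymptotically Gaussian with explicit bounded parameters. Compact support is immaterial, because $\|B^\pm\|\le K_0p$ and $P(\|B^\pm\|>C)\le e^{-n}$.

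Theorem 3.2 is therefore a Bai–Silverstein theorem for $R_n(f)$ whose parameters do not depend on the entry law. It holds jointly for several test functions by linearity. Moreover, (3.2) gives the explicit centering
$$E\operatorname{tr}f(B)=p\int f\,dF_n+n\sum_i\big[Eh_i(x^2/n)-h_i(1/n)\big]+O(1+W_n^2/n).\tag{3.3}$$

**Remark 3.2.** The order $W_n^2/n$ in (3.1) is attained. Take $\Sigma=I$, $f(x)=x^2$ and a symmetric law with $|x|\le n^{1/3}$, so that $W_n=Ex^4$. Then $P(\|B\|>C)$ decays faster than every power of $n$ (Bandeira and van Handel, 2016), so $f$ may be cut off outside a compact set. With $\bar t_{ij}=\theta_{ij}^2-1/n$, the remainder is a constant plus
$$-\frac4n\sum_{i,j}\bar t_{ij}+\sum_i\sum_{j\ne l}\bar t_{ij}\bar t_{il}+\sum_j\sum_{i\ne k}\bar t_{ij}\bar t_{kj}+\sum_{i\ne k,\,j\ne l}\theta_{ij}\theta_{kj}\theta_{kl}\theta_{il}.$$
These four terms are orthogonal. Hence
$$\operatorname{Var}R_n-\operatorname{Var}R_n^\pm=(2+o(1))\,c_n(1+c_n)(W_n-1)^2/n+o(1).$$

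The next two theorems give the limit laws of the LSS itself.

**Theorem 3.3.** *Let Assumptions 1–3 hold with $\gamma<0$ and a fixed law with $Ex^4=\infty$. Put $\sigma_n^2=n\sum_i\operatorname{Var}h_i(x^2/n)$. Then $\sigma_n^2=O(V_n)$, and*
$$\frac{\operatorname{tr}f(B)-E\operatorname{tr}f(B)}{\sqrt{V_n}}\quad\text{is asymptotically }N(0,\sigma_n^2/V_n).$$
*If $f'>0$ on $[0,\infty)$, then $\sigma_n^2/V_n$ is bounded away from zero.*

**Theorem 3.4.** *Let Assumptions 1–3 hold with a fixed law such that $P(|x|>s)\sim Ks^{-\alpha}$, where $K>0$ and $2<\alpha<4$. Put*
$$N_n=Kn^{1-\alpha/2}\sum_i\Sigma_{ii}^{\alpha/2}.$$

*(i) If $\gamma<\alpha/4$, then $(\operatorname{tr}f(B)-E\operatorname{tr}f(B))/\sqrt{N_n}$ is asymptotically $N(0,v_n)$, where*
$$v_n=\frac{\alpha}{2\sum_i\Sigma_{ii}^{\alpha/2}}\sum_i\int_0^\infty h_i(t)^2\,t^{-1-\alpha/2}\,dt .$$

*(ii) If $\gamma=\alpha/4$ and $f(x)\sim x^\gamma$ as $x\to\infty$, then*
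$$\frac{\operatorname{tr}f(B)-E\operatorname{tr}f(B)}{\sqrt{N_n\log N_n}}\xrightarrow{d}N(0,1).$$

*(iii) If $\gamma>\alpha/4$ and $f(x)\sim x^\gamma$, there are constants $a_n$ such that $(\operatorname{tr}f(B)-a_n)/N_n^{2\gamma/\alpha}$ converges to a stable law. Its Lévy measure is carried by $(0,\infty)$ and has tail $y^{-\alpha/(2\gamma)}$. If $\gamma<1$, one may take $a_n=E\operatorname{tr}f(B)$.*

**Remark 3.3.** If $\gamma<1$ and $\alpha>8/3$, the error in (3.3) is $o(\sqrt{N_n})$, so the centering in Theorem 3.4 is explicit. We do not give an explicit centering valid for all $\alpha\le8/3$. When $W_n$ is not $o(\sqrt n)$ and the normalized variance in Theorem 3.3 or 3.4(i) tends to zero, those theorems only bound the fluctuations. We also do not prove that the tail condition in Theorem 3.2 is necessary for a fixed law.

## 4. Application

Consider $H_0:\Sigma=I$ when $c_n\to c\in(0,1)$. Under $H_0$ the observations are the $x_{ij}$. The likelihood ratio statistic is $L=\operatorname{tr}B-\log\det B-p$. Its high-dimensional correction (Bai, Jiang, Yao and Zheng, 2009; Zheng, Bai and Yao, 2015) involves the fourth moment. Our decomposition suggests using instead
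$$\widetilde L=\sum_{i,j}\log(1+x_{ij}^2/n)-\log\det B .$$
Put $\phi(t)=t-\log(1+t)$ and
$$\mu_n=2p-(p-n+\tfrac12)\log(1-c_n)-\tfrac32c_n,\qquad \varsigma^2=-2\log(1-c)-2c .$$

**Theorem 4.1.** *Suppose that $H_0$ and Assumption 1 hold with a fixed law.*

*(i) If $s^3P(|x|>s)\to0$, then $\widetilde L-\mu_n\xrightarrow{d}N(0,\varsigma^2)$.*

*(ii) If $s^4P(|x|>s)\to K\in[0,\infty)$, then*
$$L-\mu_n+p-np\,E\phi(x^2/n)\xrightarrow{d}Z_1+Z_2 .$$
*Here $Z_1\sim N(0,\varsigma^2)$ is independent of $Z_2$, and*
$$\log Ee^{\mathrm i\tau Z_2}=2cK\int_0^\infty\big(e^{\mathrm i\tau\phi(t)}-1-\mathrm i\tau\phi(t)\big)t^{-3}\,dt .$$

**Remark 4.1.** The test that rejects when $\widetilde L>\mu_n+\varsigma z_{1-a}$, where $z_{1-a}$ is the standard normal quantile, has asymptotic level $a$ for every law in (i). The limit in (ii) is Gaussian only if $K=0$. For the tails of Theorem 3.4, Nagao's statistic $\operatorname{tr}(B-I)^2$ has a stable limit of index $\alpha/4$.

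## 5. Technical proofs

### 5.1. Preliminary definitions and lemmas

For $z\in\mathbb C^+$, put
$$\eta=\operatorname{Im}z,\qquad\kappa=(1+|z|)^{-1},\qquad\Lambda=(\kappa\eta)^{-1}\ge1 .$$
We write $a\lesssim b$, or $b\gtrsim a$, if $|a|\le C\Lambda^{C'}b$, where $C$ depends only on $K_0$ and $C'$ is absolute. For example, $1/\eta\lesssim\kappa$. We abbreviate $W=W_n$, $V=V_n$ and
$$\epsilon=n^{-1/2}+W/n\le C\sqrt{W/n}.$$
The Efron–Stein inequality is used in the form $\operatorname{Var}F\le\sum_kE|F-F_k|^2$, where $F_k$ does not depend on the $k$th independent variable.

**Lemma 5.1.** *(a) We have $q_i\lesssim\kappa$ and $\operatorname{Im}q_i\gtrsim\kappa$.*

*(b) The function $\xi_{i,t}$ takes values in $[0,1]$, is nondecreasing in $t$, has integral $t\Sigma_{ii}$, and satisfies*
$$\log(1+tq_i(z))=\int_0^\infty\frac{\xi_{i,t}(x)}{x-z}\,dx .$$
*It equals the indicator of $[0,t\Sigma_{ii}]$ outside $[0,C]\cup[t\Sigma_{ii}-C,\,t\Sigma_{ii}+C]$.*

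*(c) Uniformly in $i$ and $n$, we have $|h_i(t)|\le Ct$ for $t\le1$, and*
$$h_i(t)=f(t\Sigma_{ii})+O\big((1+t)^{(\gamma-1)_+}\big).$$
*If $\gamma\le1$, the $h_i$ are uniformly Lipschitz. If $f'>0$, then $h_i(t)\ge C^{-1}\min(t,1)$.*

*Proof.* Since $\underline m$ is the Stieltjes transform of a probability measure on $[0,C]$, we have $\operatorname{Im}(-1/\underline m)\ge\eta$ and $|1/\underline m|\le(|z|+C)^2/\eta\lesssim1/\kappa$. Diagonalizing $\Sigma$ gives (a).

The function $\log(1+tq_i)$ has imaginary part in $[0,\pi)$. It is real on the negative axis, where $\underline m>0$. For $|z|\ge C$, the function $q_i$ is analytic, real on the real axis, and equal to $-\Sigma_{ii}/z+O(|z|^{-2})$. The Nevanlinna representation now gives the integral formula and the total mass. Monotonicity holds because $\arg(1+tq)$ increases with $t$ for $q\in\mathbb C^+$. For real $x\ge C$, we have $1+tq_i(x)<0$ exactly when $t>-1/q_i(x)=x/\Sigma_{ii}+O(1)$. This proves (b).

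Part (c) follows from (b) and (2.2), using $\int|\xi_{i,t}-\xi_{i,t'}|=|t-t'|\Sigma_{ii}$. ∎

**Lemma 5.2.** *Let $\gamma<1$, fix an integer $m\ge1$, and let $k_0\ge2m+3$. There is a signed measure $\nu$ on $\mathbb C^+$ such that*
$$f'(x)=\int\operatorname{Im}\frac1{x-z}\,\nu(dz)\quad(x\ge0),\qquad\int\Lambda^m\kappa\,d|\nu|\le C\|f\|_{(\gamma)} .$$
*If $\gamma<1/2$, the same bound holds with $\kappa^{1/2}$ in place of $\kappa$.*

*Proof.* Extend $f'$ to $\mathbb R$ so that it vanishes on $(-\infty,-1]$. A dyadic partition of unity gives
$$f'(x)=\sum_{k\ge0}2^{k(\gamma-1)}\varphi_k(2^{-k}x),$$
where each $\varphi_k$ is supported in $[-1,2]$ and has $2m+2$ derivatives bounded by $C\|f\|_{(\gamma)}$. Let $\chi$ be a smooth cutoff equal to one near zero, and put
$$\Psi_k(y+\mathrm i\eta)=\chi(\eta)\sum_{l=0}^m\frac{(-1)^l\varphi_k^{(2l)}(y)\,\eta^{2l+1}}{(2l+1)!}.$$
On the real axis $\Psi_k=0$ and $\partial_\eta\Psi_k=\varphi_k$. Its Laplacian satisfies $|\nabla^2\Psi_k|\le C\|f\|_{(\gamma)}\eta^{2m+1}$. Green's formula in the half-plane represents $\varphi_k$ by the measure $\nu_k$ with density $-\nabla^2\Psi_k/\pi$.

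Let $\nu$ be the sum over $k$ of $2^{k\gamma}$ times the image of $\nu_k$ under $z\mapsto2^kz$. On the support of $\nu_k$ we have $\Lambda(2^kz)\le C/\eta$ and $\kappa(2^kz)\le2^{-k}/\eta$. The required bounds reduce to the convergence of $\sum2^{k(\gamma-1)}$ and $\sum2^{k(\gamma-1/2)}$. ∎

We take $m$ larger than all the absolute exponents $C'$ that occur below. Put $\omega(s)=\min(|s|,|s|^2)$. Then $\omega(s+s')\le4\omega(s)+4\omega(s')$ and $\omega(\kappa s)\le\kappa\,\omega(s)$.

**Lemma 5.3.** *Let $\boldsymbol\theta$ be a column of $X/\sqrt n$ and let $A$ be a deterministic complex matrix. Then $\boldsymbol\theta^\top A\boldsymbol\theta-n^{-1}\operatorname{tr}A=Q'+Q''$, where*
$$E|Q'|^2\le CWn^{-2}\|A\|_F^2,\qquad E|Q''|\le2Wn^{-2}\sum_i|A_{ii}| .$$
*Consequently, for $\|A\|\le1$ and $|v|\le1$,*
$$E\omega(\boldsymbol\theta^\top A\boldsymbol\theta-n^{-1}\operatorname{tr}A)\le CW/n,\qquad E\omega\big((v^\top\boldsymbol\theta)^2\big)\le CW/n^2 .$$

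*Proof.* Let $Q''$ be the centered version of $\sum_iA_{ii}\theta_i^2\mathbf 1_{\{|\theta_i|>1\}}$. The off-diagonal part of the quadratic form has second moment at most $2\|A\|_F^2/n^2$. The remaining bounds follow from $E\min(\theta_i^4,\theta_i^2)=W/n^2$. For the last assertion take $A=vv^\top$. ∎

Let $y_j$ be the $j$th column of $\Sigma^{1/2}X/\sqrt n$, and let $E_j$ be the expectation over that column. Put $y_{ij}=y_j-\theta_{ij}u_i$ and
$$G=(B-z)^{-1},\qquad G_j=(B-y_jy_j^\top-z)^{-1},$$
$$\beta_j=(1+y_j^\top G_jy_j)^{-1},\qquad\beta_{ij}=(1+y_{ij}^\top G_jy_{ij})^{-1}.$$
The deterministic counterparts are
$$b_0=-z\underline m,\qquad\Pi=(b_0\Sigma-z)^{-1},\qquad s_0=n^{-1}\operatorname{tr}\Sigma\Pi .$$
By (2.1), $b_0=(1+s_0)^{-1}$. Also $q_i=b_0u_i^\top\Pi u_i$.

We use the following elementary facts. If $\operatorname{Im}(zs)\ge0$, then $|1+s|^{-1}\le|z|/\eta\lesssim1$. This applies to $s=y^\top G_jy$ for real $y$, and to averages of such terms. Moreover,
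$$G-G_j=-\beta_jG_jy_jy_j^\top G_j,\qquad\frac{|G_jy|^2}{|1+y^\top G_jy|}\le\frac1\eta .\tag{5.1}$$

**Lemma 5.4.** *For deterministic $A$ with $\|A\|\le1$,*
$$\big\|n^{-1}\operatorname{tr}A(G_j-\Pi)\big\|_2\lesssim\kappa\epsilon,\qquad\sum_iE\big|u_i^\top(G_j-\Pi)u_i\big|^2\lesssim\kappa^3W,\tag{5.2}$$
$$E|\beta_{ij}-b_0|^2\lesssim\kappa W/n,\qquad\|E_j\beta_{ij}-b_0\|_2\lesssim\epsilon .\tag{5.3}$$

*Proof. Step 1: fluctuations.* By (5.1), removing column $k$ changes $\operatorname{tr}AG_j$ by at most $1/\eta$. It changes $u_i^\top G_ju_i$ by an amount $\lesssim\kappa\min(1,\kappa|v^\top\boldsymbol\theta_k|^2)$, where $|v|\le1$ and $v$ is independent of that column. The Efron–Stein inequality and Lemma 5.3 give
$$\operatorname{Var}(n^{-1}\operatorname{tr}AG_j)\lesssim\kappa^2/n,\qquad\operatorname{Var}(u_i^\top G_ju_i)\lesssim\kappa^3W/n .\tag{5.4}$$

*Step 2: the factors $\beta$.* Let $(y,\beta)$ be $(y_j,\beta_j)$ or $(y_{ij},\beta_{ij})$. Put $s=E_j\,y^\top G_jy$, $Q=y^\top G_jy-s$ and $\tilde b=(1+s)^{-1}$. Lemma 5.3 gives $E_j\omega(Q)\lesssim\kappa W/n$. We have
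$$\beta-\tilde b=-\tilde b\beta Q=-\tilde b^2Q+\tilde b(\tilde b-\beta)Q .$$
Hence $\beta-\tilde b\lesssim\min(|Q|,1)$, and since $E_jQ=0$,
$$E_j|\beta-\tilde b|^2+|E_j\beta-\tilde b|\lesssim\kappa W/n .\tag{5.5}$$

*Step 3: the mean.* Put $\bar s=En^{-1}\operatorname{tr}\Sigma G_1$ and $b=(1+\bar s)^{-1}$. By (5.4) and (5.5),
$$\|\beta_1-b\|_2\lesssim\sqrt{W/n},\qquad\|E_1\beta_1-b\|_2\lesssim\epsilon .$$
Taking expectations in $I+zG=\sum_j\beta_jy_jy_j^\top G_j$ gives
$$(b\Sigma-z)EG_1=I+zE(G-G_1)-\mathcal E,\qquad\mathcal E=nE\big[(\beta_1-b)y_1y_1^\top G_1\big].$$
For $\|A\|_F=1$, write $y_1^\top G_1Ay_1=\boldsymbol\theta_1^\top A'\boldsymbol\theta_1$. Here $A'$ is independent of the first column and $\|A'\|_F\lesssim\kappa$. Split this form into $n^{-1}\operatorname{tr}A'$, $Q'$ and $Q''$ by Lemma 5.3. The three terms give
$$\operatorname{tr}A\mathcal E\lesssim n\kappa\Big(\frac{\epsilon}{\sqrt n}+\sqrt{\frac Wn}\,\frac{\sqrt W}n+\frac W{n^{3/2}}\Big)\lesssim\kappa\sqrt n\,\epsilon .$$
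This bounds $\|\mathcal E\|_F$. By (5.1), $\|E(G-G_1)\|_F\lesssim\kappa^2E|y_1|^2\lesssim\kappa^2$. Since $\operatorname{Im}b\le0$, we have $\|(b\Sigma-z)^{-1}\|\le1/\eta$. Therefore
$$\|EG_1-(b\Sigma-z)^{-1}\|_F\lesssim\kappa^2\sqrt n\,\epsilon .\tag{5.6}$$

*Step 4: stability.* Let $\sigma_k$ be the eigenvalues of $\Sigma$. For $s\in\mathbb C^+$, put $d_k(s)=\sigma_k/(1+s)-z$ and
$$F(s)=\frac1n\sum_k\frac{\sigma_k}{d_k(s)},\quad I_1(s)=\frac1n\sum_k\frac{\sigma_k^2}{|(1+s)d_k(s)|^2},\quad I_2(s)=\frac\eta n\sum_k\frac{\sigma_k}{|d_k(s)|^2}.$$
Then $s_0=F(s_0)$, while (5.6) gives $\bar s=F(\bar s)+e$ with $e\lesssim\kappa^2\epsilon$. Direct calculation and Cauchy–Schwarz give
$$\operatorname{Im}F(s)=I_1(s)\operatorname{Im}s+I_2(s),\qquad|F(\bar s)-F(s_0)|\le\sqrt{I_1(\bar s)I_1(s_0)}\;|\bar s-s_0| .$$
For $s\in\{\bar s,s_0\}$ we have $s\lesssim\kappa$ and $I_2(s)\gtrsim\kappa$. In particular, $1-I_1(s_0)=I_2(s_0)/\operatorname{Im}s_0\gtrsim1$.

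If $|e|\le I_2(\bar s)$, then $I_1(\bar s)\le1$, and so $\bar s-s_0\lesssim|e|$. Otherwise $\bar s-s_0\lesssim\kappa\lesssim|e|$. In both cases $b-b_0\lesssim\epsilon$, and (5.6) yields
$$\|EG_j-\Pi\|_F\lesssim\kappa^2\sqrt n\,\epsilon .$$
Together with (5.4), this proves (5.2). For $y=y_{ij}$, the quantity $s$ in Step 2 is $n^{-1}(\operatorname{tr}\Sigma G_j-u_i^\top G_ju_i)$. Thus $\|\tilde b-b_0\|_2\lesssim\kappa\epsilon$, and (5.5) gives (5.3). ∎

We now compute the effect of one entry. Let $\mathcal N(x)$ be the number of eigenvalues of $B$ exceeding $x$, and put
$$R_z=\int_0^\infty\mathcal N(x)\operatorname{Im}\frac1{x-z}\,dx-\sum_{i,j}\arg(1+\theta_{ij}^2q_i).$$
For fixed $n$ this variable is bounded, and $|R_z|\le C\eta^{-1}\sum_{i,j}\theta_{ij}^2$. For $\gamma<1$, Lemmas 5.1 and 5.2 and Fubini's theorem therefore give
$$R_n(f)=pf(0)+\int R_z\,\nu(dz).\tag{5.7}$$
Let $\delta_{ij}(\theta)$ be the change in $R_z$ when $\theta_{ij}$ is moved from $0$ to $\theta$. Define
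$$g_{ij}=\kappa^{-1/2}\beta_{ij}u_i^\top G_jy_{ij},\qquad\zeta_{ij}=\kappa^{-1}\big(\beta_{ij}u_i^\top G_ju_i-q_i\big).$$
These variables do not depend on $x_{ij}$. By (5.1) and Lemma 5.4,
$$|g_{ij}|+|\zeta_{ij}|\lesssim1,\qquad E|g_{ij}|^2\lesssim\kappa/n,\qquad\sum_iE|\zeta_{ij}|^2\lesssim\kappa W .\tag{5.8}$$

**Lemma 5.5.** *Put $\vartheta=\sqrt\kappa\,\theta$ and $D_0=1+\theta^2q_i$, and omit the indices $i,j$. For all real $\theta$, we have $|D_0|\gtrsim1+\vartheta^2$ and*
$$\delta(\theta)\lesssim|\vartheta||g|+\min(\vartheta^2,1)|\zeta|,\tag{5.9}$$
$$\delta(\theta)-2\vartheta\operatorname{Im}g\lesssim\min(\vartheta^2,|\vartheta|)\,(|g|+|\zeta|),\tag{5.10}$$
$$\begin{aligned}\delta(\theta)&-\operatorname{Im}\frac{2\vartheta g+\vartheta^2\zeta}{D_0}+2\vartheta^2\operatorname{Im}g^2\\&\lesssim\min(|\vartheta|^3,\vartheta^2)\,|g|(|g|+|\zeta|)+\min(\vartheta^4,\vartheta^2)|\zeta|^2 .\end{aligned}\tag{5.11}$$

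*Proof.* By the Schur complement formula, moving the entry from $0$ to $\theta$ multiplies $\det(B-z)$ by
$$D=\frac{1+(y_{ij}+\theta u_i)^\top G_j(y_{ij}+\theta u_i)}{1+y_{ij}^\top G_jy_{ij}}=D_0+2\vartheta g+\vartheta^2\zeta .$$
By interlacing, $\mathcal N$ changes by at most one. The first term of $R_z$ thus changes by an argument of $D$ lying in $(-\pi,\pi)$. Hence $\delta=\arg D-\arg D_0$, with principal values.

Lemma 5.1(a) gives $D_0\lesssim1+\vartheta^2$ and $\operatorname{dist}(D_0,(-\infty,0])\gtrsim1+\vartheta^2$. Put $r=(D-D_0)/D_0$, so that
$$r\lesssim\frac{|\vartheta||g|+\vartheta^2|\zeta|}{1+\vartheta^2}\lesssim1 .$$
If $|D-D_0|$ is at most half of the distance above, then $\delta=\operatorname{Im}\log(1+r)$ and $|r|\le1/2$. Otherwise $|r|\gtrsim1$, while $|\delta|\le2\pi$. In both cases
$$\delta\lesssim|r|,\qquad\delta-\operatorname{Im}r\lesssim|r|^2,\qquad\delta-\operatorname{Im}(r-r^2/2)\lesssim|r|^3 .$$
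The first bound gives (5.9). For $|\vartheta|\le1$ we have $r-2\vartheta g\lesssim|\vartheta|^3|g|+\vartheta^2|\zeta|$, so the second and third bounds give (5.10) and (5.11). For $|\vartheta|>1$ we have $r\lesssim|g|+|\zeta|$, so the first and second bounds give them. ∎

For $\vartheta=\sqrt{\kappa/n}\,x$ we will use $E\vartheta^2=\kappa/n$ and
$$E\min(\vartheta^4,\vartheta^2)\le\frac{\kappa W}{n^2},\qquad E\min(|\vartheta|^3,\vartheta^2)\le\frac{\kappa\sqrt W}{n^{3/2}},\qquad E\min(\vartheta^4,1)\le\frac{\min(\kappa W,V)}{n^2}.\tag{5.12}$$
The second bound follows from the first by Cauchy–Schwarz.

Finally, we interpolate between $X^\pm$ and $X$. Attach to each $(i,j)$ an independent triple: the entry $x_{ij}$, a symmetric sign $\varepsilon_{ij}$, and a Bernoulli variable of mean $s\in[0,1]$. The matrix $X^s$ has entry $x_{ij}$ if the Bernoulli variable equals one, and $\varepsilon_{ij}$ otherwise. It satisfies Assumption 1 with parameter $sW+1-s\le4W/3$, so the preceding lemmas apply to it uniformly in $s$.

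In the next lemma all quantities are computed from $X^s$. We put $\theta'=x_{ij}/\sqrt n$ and $\theta''=\varepsilon_{ij}/\sqrt n$, and $E_j$ integrates over the triples in column $j$.

**Lemma 5.6.** *Let $\Phi_{ij}$ be a function of the triples other than $(i,j)$, and let $\Phi_j$ be a function of the triples outside column $j$. Suppose that both are bounded by one in modulus and that $\|\Phi_{ij}-\Phi_j\|_2\le C_1n^{-1/2}$. Then, with constants also depending on $C_1$,*
$$E\Phi_{ij}\operatorname{Im}g_{ij}\lesssim\sqrt W/n,\qquad\sum_{i,j}E\Phi_{ij}\big[\delta_{ij}(\theta')-\delta_{ij}(\theta'')\big]\lesssim\kappa W\epsilon .$$

*Proof.* We may assume that the $\Phi$'s are real. Since $E[\Phi_jb_0u_i^\top G_jy_{ij}]=0$, (5.3) gives
$$|E\Phi_{ij}g_{ij}|\le\kappa^{-1/2}\|\Phi_{ij}\beta_{ij}-\Phi_jb_0\|_2\,\|u_i^\top G_jy_{ij}\|_2\lesssim\sqrt W/n .$$

For the second claim, apply (5.11) to $\theta'$ and $\theta''$. By (5.8) and (5.12), the error terms sum to $\lesssim\kappa(W/\sqrt n+W^2/n)=\kappa W\epsilon$. The terms $\vartheta^2\operatorname{Im}g^2$ cancel in expectation. What remains is
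$$\operatorname{Im}\sum_{i,j}E\Phi_{ij}(2k_ig_{ij}+l_i\zeta_{ij}),$$
where $k_i$ and $l_i$ are the differences between the two laws of $E[\vartheta/D_0]$ and of $E[\vartheta^2/D_0]$. The first two moments agree, and
$$\vartheta/D_0-\vartheta\lesssim\min(|\vartheta|^3,\vartheta^2),\qquad\vartheta^2/D_0-\vartheta^2\lesssim\min(\vartheta^4,\vartheta^2).$$
Thus $k_i\lesssim\kappa\sqrt Wn^{-3/2}$ and $l:=\max_i|l_i|\lesssim\kappa W/n^2$. By the first claim, the terms with $k_i$ sum to $\lesssim\kappa W/\sqrt n$.

Now fix $j$. Replacing $\Phi_{ij}$ by $\Phi_j$ in $\sum_il_iE\Phi_{ij}\zeta_{ij}$ costs $\lesssim l\sqrt W\lesssim ln\epsilon$, by (5.8). Next,
$$\kappa E_j\zeta_{ij}=(E_j\beta_{ij}-b_0)\,u_i^\top G_ju_i+b_0u_i^\top(G_j-\Pi)u_i .$$
By (5.3), the first term contributes $\lesssim ln\epsilon$. The second contributes $\kappa^{-1}b_0E[\Phi_j\operatorname{tr}A(G_j-\Pi)]$, where $A=\Sigma^{1/2}\operatorname{diag}(l_i)\Sigma^{1/2}$. This is $\lesssim ln\epsilon$ by (5.2). Summing over $j$ gives $ln^2\epsilon\lesssim\kappa W\epsilon$. ∎

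### 5.2. Proof of Theorem 3.1

The Efron–Stein inequality over the entries, together with (5.8), (5.9) and (5.12), gives
$$\operatorname{Var}R_z\le\sum_{i,j}E\delta_{ij}(\theta_{ij})^2\lesssim\kappa^2+\kappa\min(\kappa W,V)\,W/n .\tag{5.13}$$
Next, $ER_z(X^s)$ is a polynomial in $s$ with derivative $\sum_{i,j}E[\delta_{ij}(\theta')-\delta_{ij}(\theta'')]$. Lemma 5.6 with $\Phi_{ij}=\Phi_j=1$ gives
$$ER_z(X)-ER_z(X^\pm)\lesssim\kappa W\epsilon .\tag{5.14}$$
By (5.13), the standard deviation of $R_z$ is $\lesssim\kappa(1+W/\sqrt n)$, and also $\lesssim\kappa^{1/2}(1+\sqrt{VW/n})$. Integrate these bounds and (5.14) in (5.7), using Minkowski's inequality and Lemma 5.2. ∎

### 5.3. Proof of Theorem 3.2

*Step 1: reduction to bounded $z$.* Consider the part of (5.7) with $|z|>M$, evaluated at $X$ or at $X^\pm$. By (5.13) and (5.14), both versions lie within $L^2$ distance $C\int_{|z|>M}\kappa\Lambda^m\,d|\nu|$ of the same constant. This distance tends to zero as $M\to\infty$, uniformly in $n$.

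We may therefore restrict $\nu$ to $|z|\le M$ and prove the claim for $R=\int R_z\,d\nu$. Then $\int\Lambda^m\,d|\nu|<\infty$. Constants may now depend on $f$, $M$ and $\tau$.

*Step 2: expansion in one entry.* For the matrix $X^s$, put
$$\Delta_{ij}(\theta)=\int\delta_{ij}(\theta)\,d\nu,\qquad\ell_{ij}=2\int\sqrt\kappa\,\operatorname{Im}g_{ij}\,d\nu .$$
By (5.8), $|\ell_{ij}|\le C$ and $E\ell_{ij}^2\le C/n$. Let $\theta$ be $\theta'$ or $\theta''$. From (5.10) and (5.12),
$$\sum_iE|\Delta_{ij}(\theta)-\theta\ell_{ij}|^2\le CW^2/n^2=o(1/n),\qquad\sum_iE\Delta_{ij}(\theta)^2\le C/n .\tag{5.15}$$
We also have $\sum_{i,j}E\ell_{ij}^2\theta^2\min(|\theta|,1)\le C\sqrt{W/n}$. It follows that
$$\sum_{i,j}E\Delta_{ij}^2\min(|\Delta_{ij}|,1)\to0,\qquad\sum_{i,j}E|\Delta_{ij}^2-\theta^2\ell_{ij}^2|\to0 .$$
Taylor's formula now gives, uniformly in $s$,
$$\sum_{i,j}E\big|e^{\mathrm i\tau\Delta_{ij}}-1-\mathrm i\tau\Delta_{ij}+\tfrac12\tau^2\theta^2\ell_{ij}^2\big|\to0,\tag{5.16}$$
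$$\sum_{i,j}E\big|e^{\mathrm i\tau\Delta_{ij}}-1-\mathrm i\tau\theta\ell_{ij}\big|^2\to0 .\tag{5.17}$$

*Step 3: interpolation.* Let $\Phi=\exp(\mathrm i\tau R(X^s)+\mathrm iU_n)$, where $U_n$ is always computed from $X$. The values of $E\Phi$ at $s=1$ and $s=0$ are the two quantities to be compared. Put $\chi_{ij}=e^{\mathrm i\psi_{ni}(x_{ij})}-1$. By assumption, $\sum_iE|\chi_{ij}|^2\le C/n$.

Obtain $\Phi_{ij}$ from $\Phi$ by setting the $(i,j)$ entry of $X^s$ to zero and omitting $\psi_{ni}(x_{ij})$. By (5.15), $\sum_iE|\Phi-\Phi_{ij}|^2\le C/n$. The Efron–Stein inequality within column $j$ shows that $\Phi_j=E_j\Phi$ satisfies the hypothesis of Lemma 5.6. Moreover,
$$\frac d{ds}E\Phi=\sum_{i,j}E\,\Phi_{ij}(1+\chi_{ij})\big(e^{\mathrm i\tau\Delta_{ij}(\theta')}-e^{\mathrm i\tau\Delta_{ij}(\theta'')}\big).$$

For the part without $\chi_{ij}$, use (5.16). The quadratic terms cancel because $E\theta'^2=E\theta''^2$. The linear terms are $O(W\epsilon)=o(1)$ by Lemma 5.6.

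By (5.17) and Cauchy–Schwarz, the part with $\chi_{ij}$ equals
$$\mathrm i\tau\sum_{i,j}E[\chi_{ij}(\theta'-\theta'')]\;E[\Phi_{ij}\ell_{ij}]+o(1).$$
The moduli of the first factors sum to at most $C\sqrt n$. The second factors are $O(\sqrt W/n)$ by Lemma 5.6. Hence the derivative tends to zero uniformly in $s$. ∎

### 5.4. Proofs of Theorems 3.3 and 3.4

*Proof of Theorem 3.3.* Here $V_n\to\infty$ and $W_n=o(n)$, so Theorem 3.1 gives $\operatorname{Var}R_n(f)=o(V_n)$. Since $f'$ is bounded and integrable, $|h_i(t)|\le C\min(t,1)$. Thus $\sigma_n^2\le CV_n$, and the summands of $S_n(f)$ are uniformly bounded. Lindeberg's theorem proves the first assertion.

If $f'>0$, Lemma 5.1(c) gives $Eh_i(x^2/n)^2\ge V_n/(Cn^2)$, whereas $(Eh_i(x^2/n))^2\le C/n^2$. This proves the second. ∎

*Proof of Theorem 3.4.* Both $W_n$ and $N_n$ are of order $n^{2-\alpha/2}$. If $\gamma<1$, then (3.1) gives $\operatorname{Var}R_n(f)=o(N_n)$, so the remainder is negligible.

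Suppose that $\gamma\ge1$. By Auffinger, Ben Arous and Péché (2009), $\|XX^\top\|/n=O_P(N_n^{2/\alpha})$. The same bound then holds for $\|B\|$ and $\max\theta_{ij}^2$. Fix $\gamma_0\in(\alpha/4,1)$ and a small $e>0$. Cut $f$ off smoothly at $M_n=N_n^{2/\alpha}n^e$, obtaining $f_n$ with $\|f_n\|_{(\gamma_0)}\le CM_n^{\gamma-\gamma_0}$. By Lemma 5.1(b), $R_n(f)=R_n(f_n)$ with probability tending to one. By (3.1), the standard deviation of $R_n(f_n)$ is
$$O\big(M_n^{\gamma-\gamma_0}\sqrt{N_n}\big)=o\big(N_n^{2\gamma/\alpha}\big).$$
In every case it remains to study the independent sum $S_n(f)$.

In case (i), $|h_i(t)|\le C\min(t,t^{\gamma'})$ for some $\gamma'\in(0,\alpha/4)$. For small $e>0$ we get $\sum_{i,j}E|h_i(\theta_{ij}^2)|^{2+e}=O(N_n)$, which is Lyapunov's condition. The measures $n^{\alpha/2}P(x^2/n\in dt)$ converge vaguely on $(0,\infty)$ to $\frac{\alpha K}2t^{-1-\alpha/2}dt$, and $\min(t^2,t^{2\gamma'})$ is uniformly integrable for them. The $h_i$ are uniformly Lipschitz, and the squared means of the summands add up to $O(1)$. Hence $\operatorname{Var}S_n(f)=N_n(v_n+o(1))$.

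In cases (ii) and (iii), Lemma 5.1(c) shows that the $h_i$ are uniformly bounded below and that $h_i(t)\sim(t\Sigma_{ii})^\gamma$ uniformly. Therefore, as $y\to\infty$ and uniformly in $n$,
$$\sum_{i,j}P\big(h_i(\theta_{ij}^2)>y\big)\sim N_n\,y^{-\alpha/(2\gamma)} .$$
For each fixed $y_0$, we also have $\sum_{i,j}E[h_i^2;\,h_i\le y_0]=O(N_n)$. We apply the convergence criterion for triangular arrays (Gnedenko and Kolmogorov, 1954, §25).

In case (ii), truncate at $y=e\sqrt{N_n\log N_n}$ with $e>0$ fixed. The tail sum tends to zero. The truncated variances add up to $(1+o(1))N_n\log N_n$, and truncation changes the total mean by $O(N_n/y)=o(\sqrt{N_n\log N_n})$. This gives (ii).

In case (iii), the tail sum at $yN_n^{2\gamma/\alpha}$ tends to $y^{-\alpha/(2\gamma)}$. The normalized variances truncated at level $e$ add up to $O(e^{2-\alpha/(2\gamma)})+o(1)$, so there is no Gaussian component. If $\gamma<1$, the index $\alpha/(2\gamma)$ exceeds one. The first moments of the tails are then uniformly small, and we may center at the mean. ∎

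### 5.5. Proof of Theorem 4.1

Choose a smooth $f$ that equals $\log$ on $[(1-\sqrt c)^2/2,\infty)$. It satisfies Assumption 3 with $\gamma=0$. For a fixed law with mean zero and variance one, the smallest eigenvalue of $B$ converges to $(1-\sqrt c)^2$ (Tikhomirov, 2015). Hence $\operatorname{tr}f(B)=\log\det B$ with probability tending to one, and likewise for $B^\pm$.

Here $q_i=\underline m/(1+\underline m)$. On $(-\infty,(1-\sqrt{c_n})^2)$, the only singularity of $\underline m$ is a pole at zero, and (2.1) shows that $\underline m\ne-1$. On this interval $q_i$ is therefore analytic, increasing and positive, with $q_i(0)=1$. So $\xi_{i,t}$ vanishes there, and for large $n$,
$$h_i(t)=\int\frac{\xi_{i,t}(x)}x\,dx=\log(1+tq_i(0))=\log(1+t).$$
Thus $\widetilde L=-R_n(f)$ with probability tending to one.

For sign entries, $\operatorname{tr}B^\pm=p$, so $L^\pm=-\log\det B^\pm$. The classical CLT for $L$ with fourth cumulant $-2$ (Zheng, Bai and Yao, 2015; Liu et al., 2023, Theorem 4.1) states that
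$$-\log\det B^\pm-p+(p-n+\tfrac12)\log(1-c_n)+c_n\xrightarrow{d}N(0,\varsigma^2).$$
Also $S_n^\pm(f)=np\log(1+1/n)=p-c_n/2+o(1)$. Theorem 3.2 and Remark 2.1 now give (i).

For (ii), write
$$L=\widetilde L-p+\sum_{i,j}\phi(\theta_{ij}^2).$$
We have $\phi(t)\le\min(t,t^2)$ and $npE\min(\theta_{11}^8,1)=O(1)$. By Theorem 3.2, the last sum is asymptotically independent of $\widetilde L$.

Finally, $npP(\theta_{11}^2>t)\to cKt^{-2}$ for every $t>0$, and this quantity is at most $Ct^{-2}$. Since $|e^{\mathrm i\tau\phi(t)}-1-\mathrm i\tau\phi(t)|\le C\min(t^4,t)$, we obtain
$$npE\big[e^{\mathrm i\tau\phi(\theta_{11}^2)}-1-\mathrm i\tau\phi(\theta_{11}^2)\big]\longrightarrow\log Ee^{\mathrm i\tau Z_2}.$$
As $np\,(E\phi(\theta_{11}^2))^2\to0$, the centered sum converges to $Z_2$. ∎
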